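\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title{A short proof of Bagchi's theorem on the codes of projective planes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that every projective plane $\pi$ of prime order $p$ is isomorphic to $PG(2,\mathbb{F}_p)$. Bagchi proved that the number of copies in $\pi$ of a partial linear space with at most $\log_2 p$ lines is a rational linear function, independent of $\pi$, of the complete weight enumerator of the $p$-ary code of $\pi$. He deduced that this enumerator characterizes $PG(2,\mathbb{F}_p)$ when $p>2^9$. We give a short proof of both results. It rests on one sum over the lines through a point and one parity count, and uses nothing about the code beyond its definition. It also gives the linear function in closed form.
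\end{abstract}

\section{Introduction}

A {\bf partial linear space} ${\cal X}=(Q,E)$ consists of a set $Q$ of {\bf points} and a set $E$ of subsets of $Q$, called {\bf lines}, such that every line has at least two points and no two lines share more than one point. All our spaces are finite. An {\bf isomorphism} is a bijection between point sets which carries the set of lines onto the set of lines, and $\mathrm{Aut}({\cal X})$ is the group of isomorphisms of ${\cal X}$ with itself.

A {\bf projective plane of order} $n\geq 2$ is a partial linear space $\pi=(P,L)$ with $n^2+n+1$ points, $n+1$ points on each line and $n+1$ lines through each point, in which two distinct points $x,y$ lie on a unique line $x\vee y$ and two distinct lines $\ell,\ell'$ meet in a unique point $\ell\wedge\ell'$. A {\bf subsystem} of $\pi$ is a pair $(P',L')$, where $P'\subseteq P$ and each member of $L'$ is the {\bf trace} $\ell\cap P'$ of some $\ell\in L$. A subsystem isomorphic to ${\cal X}$ is a {\bf copy} of ${\cal X}$, and the number of such copies is the {\bf inclusion number} $i({\cal X},\pi)$.

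The basic example of a projective plane is $PG(2,\mathbb{F})$, formed by the subspaces of dimensions one and two of $\mathbb{F}^3$, where $\mathbb{F}$ is a field. For prime orders no other example is known.

\begin{Conjecture}[folklore]\label{conj}
Every projective plane of prime order $p$ is isomorphic to $PG(2,\mathbb{F}_p)$.
\end{Conjecture}

Bagchi \cite{Ba} reduced this conjecture, for $p>2^9$, to a question about weight enumerators. His main theorem recovers $i({\cal X},\pi)$ from the complete weight enumerator of the code of $\pi$ whenever ${\cal X}$ has at most $\log_2p$ lines. The purpose of this note is to give a simpler proof of that theorem, and of the reduction, with the same bounds.

\section{Coding theory}

From now on, $\pi=(P,L)$ is a projective plane of prime order $p$. We identify each set of points with its indicator function. The {\bf code} $C_p(\pi)$ is the subspace of $\mathbb{F}_p^P$ spanned by the lines, and its elements are called {\bf words}. We represent $\mathbb{F}_p$ by $0,1,\ldots,p-1$, so that words are also integer valued functions. All equations below hold in $\mathbb{Q}$, and congruences are marked as such. For $w:P\to\mathbb{Z}$ and $S\subseteq P$, we write $w(S)=\sum_{x\in S}w(x)$.

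The {\bf type} of a function from a finite set to $\{0,\ldots,p-1\}$ is the tuple $\underline{j}=(j_0,\ldots,j_{p-1})$, where $j_\alpha$ counts the occurrences of the value $\alpha$. Let $a_{\underline{j}}(\pi)$ be the number of words of type $\underline{j}$ in $C_p(\pi)$. The {\bf complete weight enumerator} of $C_p(\pi)$ is
\[
\sum_{\underline{j}}a_{\underline{j}}(\pi)\,X_0^{j_0}X_1^{j_1}\cdots X_{p-1}^{j_{p-1}}.
\]
The standard reference on codes of planes is \cite{AK}.

Bagchi's idea, which we keep, is to store $k$ lines $\ell_0,\ldots,\ell_{k-1}$ as the binary digits of the single word $\sum_i2^i\ell_i$. The difficulty is to show that every word of the same type also comes from $k$ lines. This is \cite[Lemma 3.9]{Ba}, the last in a chain of eight lemmas. Its proof builds a second plane by exchanging $k$ lines of $\pi$ for the digits of the word. The two planes are then shown to coincide, using the dimension of their codes and the classification of the words of minimum weight. We know of no other proof in the literature.

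Our proof starts from the same inequality as Claim 1 in the proof of that lemma. Bagchi sums it over the lines through a point where the word vanishes. We take the sum at every point, and this writes the word at once as a sum of fewer than $p$ lines. The resulting formula is known for $PG(2,\mathbb{F}_q)$ from the theory of minihypers, where the multisets studied by Hill and Ward \cite{HW} were expressed as rational sums of lines by Landjev and Storme \cite{LS} and by Landjev and Vandendriessche \cite{LV}; see \cite{ZL} for a recent account. Reading words as multisets also underlies a short proof, due to Adriaensen and independently to Blokhuis, of a bound on the minimum weight of the dual code \cite{Ad}. Our second ingredient is the familiar lower bound on the size of a symmetric difference of lines (see, for instance, \cite{BBFT}). What we add is the observation that these two facts identify the digits one at a time. Both facts are proved below.

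\section{A pair of lemmas}

The first lemma serves only to prove the second, which replaces Section 3 of \cite{Ba}.

\begin{Lemma}\label{sum}
Let $0\leq t<p$ be an integer. Suppose $w:P\to\mathbb{Z}_{\geq0}$ reduces modulo $p$ to a word of $C_p(\pi)$, and $w(P)=(p+1)t$. Then $w=\sum_{\ell\in L}m_\ell\,\ell$ for some non-negative integers $m_\ell$ with sum $t$.
\end{Lemma}

\noindent{\bf Proof:} Fix a line $\ell$. The congruence $c(\ell)\equiv c(P)\pmod p$ holds when $c$ is a line, since both sides are then $1$ modulo $p$. By linearity it holds for every word $c$, and so $w(\ell)\equiv t\pmod p$. As $w(\ell)\geq0$ and $t<p$, the number $m_\ell:=(w(\ell)-t)/p$ is a non-negative integer.

The $p+1$ lines through a point $x$ cover every other point exactly once. Hence
\[
p\sum_{\ell\ni x}m_\ell=\bigl(w(P)+p\,w(x)\bigr)-(p+1)t=p\,w(x).
\]
Thus $w=\sum_\ell m_\ell\,\ell$, and summing over $P$ gives $\sum_\ell m_\ell=t$. \hfill$\Box$

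\begin{Lemma}\label{digits}
Let $2^k\leq p$, and let $B_0,\ldots,B_{k-1}$ be subsets of $P$, each of size $p+1$. If $w=\sum_{0\leq i<k}2^iB_i$ is a word of $C_p(\pi)$, then every $B_i$ is a line of $\pi$.
\end{Lemma}

\noindent{\bf Proof:} We use induction on $k$, there being nothing to prove for $k=0$. Apply Lemma \ref{sum} with $t=2^k-1$, and let $r$ be the number of lines $\ell$ for which $m_\ell$ is odd. Since $t$ is odd, $1\leq r\leq t<p$.

Each of these $r$ lines has at least $p+2-r$ points lying on none of the other $r-1$. At such a point $w$ is odd, so the point belongs to $B_0$. Therefore
\[
p+1=\#(B_0)\geq r(p+2-r)=p+1+(r-1)(p+1-r).
\]
It follows that $r=1$, and that $B_0$ is the one line with odd coefficient. Consequently
\[
\sum_{1\leq i<k}2^{i-1}B_i=\frac{w-B_0}{2}=\sum_{\ell\in L}\left\lfloor\frac{m_\ell}{2}\right\rfloor\ell
\]
is a word of $C_p(\pi)$. By induction, $B_1,\ldots,B_{k-1}$ are lines too. \hfill$\Box$

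\section{The main results}

{\bf Notation:} Let $2^k\leq p$. We denote by ${\cal J}_{p,k}$ the set of types of the functions $\sum_{0\leq i<k}2^iB_i$, where the $B_i$ are arbitrary subsets of size $p+1$ of a set of size $p^2+p+1$. Since two functions of the same type differ by a bijection between their domains, every function whose type lies in ${\cal J}_{p,k}$ is of this form. We also write $(j)_n=j(j-1)\cdots(j-n+1)$ for the number of injections of an $n$-set into a $j$-set, with $(j)_0=1$.

The following is \cite[Theorem 4.2]{Ba}, with the coefficients in closed form.

\begin{Theorem}\label{main}
Let $p$ be a prime, and let ${\cal X}$ be a partial linear space with point set $Q$ and lines $e_0,\ldots,e_{k-1}$, where $k\leq\log_2p$. Let $(n_0,\ldots,n_{p-1})$ be the type of the function $u=\sum_i2^ie_i$ on $Q$. Then, for every projective plane $\pi$ of order $p$,
\[
i({\cal X},\pi)=\frac{1}{\#\mathrm{Aut}({\cal X})}\sum_{\underline{j}\in{\cal J}_{p,k}}a_{\underline{j}}(\pi)\prod_{\alpha=0}^{p-1}(j_\alpha)_{n_\alpha}.
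\]
In particular, $i({\cal X},\pi)$ is a linear combination of the numbers $a_{\underline{j}}(\pi)$, with non-negative rational coefficients depending only on ${\cal X}$ and $p$.
\end{Theorem}

\noindent{\bf Proof:} There are $\#\mathrm{Aut}({\cal X})\cdot i({\cal X},\pi)$ isomorphisms from ${\cal X}$ onto subsystems of $\pi$. They are the injections $f:Q\to P$ for which there are lines $\ell_0,\ldots,\ell_{k-1}$ of $\pi$ with $f^{-1}(\ell_i)=e_i$ for all $i$. These lines are determined by $f$, since each $e_i$ has at least two points. By the uniqueness of binary expansions, the $k$ conditions $f^{-1}(\ell_i)=e_i$ amount to the single equation
\[
w\circ f=u,\qquad\text{where } w=\sum_{0\leq i<k}2^i\ell_i.
\]

The map $(\ell_0,\ldots,\ell_{k-1})\mapsto w$ sends $L^k$ injectively into the set $W$ of words of $C_p(\pi)$ with type in ${\cal J}_{p,k}$. By Lemma \ref{digits} it is onto $W$. So we are counting the pairs $(w,f)$, where $w\in W$ and $f:Q\to P$ is an injection with $w\circ f=u$. Given $w$ of type $\underline{j}$, choosing $f$ means choosing an injection of $u^{-1}(\alpha)$ into $w^{-1}(\alpha)$ for each $\alpha$. This can be done in $\prod_\alpha(j_\alpha)_{n_\alpha}$ ways. \hfill$\Box$

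\medskip
\noindent{\bf Remark:} The paper \cite{Ba} also counts monomorphisms, which are the injections $f$ with $f(e_i)\subseteq\ell_i$ for some distinct lines $\ell_i$. The last assertion of Theorem \ref{main} remains true if copies are taken to be images of monomorphisms. Indeed, in the proof one then counts the pairs $(w,f)$ in which the digits $\ell_i$ of $w\in W$ are distinct and $f(e_i)\subseteq\ell_i$. The number of choices for $f$ again depends only on ${\cal X}$ and the type of $w$.

\begin{Corollary}
If the $p$-ary codes of two projective planes of prime order $p$ have equal complete weight enumerators, then the planes contain equally many copies of each partial linear space with at most $\log_2p$ lines. \hfill$\Box$
\end{Corollary}

We turn to the characterization of $PG(2,\mathbb{F}_p)$. By a {\bf hexagon} in $\pi$ we mean six distinct points $x_1,x_2,x_3\in\ell\setminus\ell'$ and $y_1,y_2,y_3\in\ell'\setminus\ell$, where $\ell,\ell'$ are two lines. Its {\bf cross points} are
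\[
z_c=(x_a\vee y_b)\wedge(x_b\vee y_a),\qquad\{a,b,c\}=\{1,2,3\}.
\]
The plane is {\bf Pappian} if the cross points of every hexagon are collinear. Like Bagchi, we use the classical theorem that a projective plane is Pappian if and only if it is isomorphic to $PG(2,\mathbb{F})$ for a commutative field $\mathbb{F}$ (see \cite{De,HP}).

Bagchi counts the Pappus configurations in $\pi$. We avoid this count by using the {\bf non-Pappus configuration} ${\cal N}$, familiar from matroid theory. It has nine points $x_a,y_a,z_a$ $(1\leq a\leq3)$, and we give it the nine lines
\[
\{x_1,x_2,x_3\},\quad\{y_1,y_2,y_3\},\quad\{z_1,z_2\},\quad\{x_a,y_b,z_c\}\ \text{ for }\{a,b,c\}=\{1,2,3\}.
\]

\begin{Lemma}\label{pappus}
The plane $\pi$ is Pappian if and only if $i({\cal N},\pi)=0$.
\end{Lemma}

\noindent{\bf Proof:} A copy of ${\cal N}$ consists of a hexagon and its cross points. The latter are not collinear, since $\{z_1,z_2\}$ is the whole trace of $z_1\vee z_2$.

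Conversely, take a hexagon whose cross points are not collinear, and hence are distinct. Let $\{a,b,c\}=\{1,2,3\}$. The line $x_a\vee y_b$ meets $\ell\cup\ell'$ only in $x_a$ and $y_b$, so no cross point lies on $\ell\cup\ell'$. This line meets $x_c\vee y_b$ only in $y_b$, and meets $x_a\vee y_c$ only in $x_a$, so it contains neither $z_a$ nor $z_b$. Thus the nine points are distinct, and the nine sets listed above are traces of lines. They form a copy of ${\cal N}$. \hfill$\Box$

\medskip
We now obtain \cite[Theorem 4.5]{Ba}, under a slightly weaker hypothesis.

\begin{Theorem}\label{field}
Let $\pi$ be a projective plane of prime order $p>2^9$. Suppose every type which occurs in $C_p(\pi)$ also occurs in $C_p(PG(2,\mathbb{F}_p))$, as is the case when the two codes have equal complete weight enumerators. Then $\pi$ is isomorphic to $PG(2,\mathbb{F}_p)$.
\end{Theorem}

\noindent{\bf Proof:} Since ${\cal N}$ has nine lines, Theorem \ref{main} applies to it. By Lemma \ref{pappus}, $i({\cal N},PG(2,\mathbb{F}_p))=0$. The coefficients in Theorem \ref{main} are non-negative, so no type with a non-zero coefficient occurs in $C_p(PG(2,\mathbb{F}_p))$. Then none occurs in $C_p(\pi)$, and $i({\cal N},\pi)=0$. Hence $\pi$ is Pappian, and so it is the plane over a field, which must have $p$ elements. \hfill$\Box$

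\section{Remarks and speculations}

The proofs never divide in $\mathbb{F}_p$, and so make no real use of the primality of $p$. For a plane of any order $n$, Theorem \ref{main} holds with $n$ in place of $p$, provided that the code is taken to be the span of the lines over $\mathbb{Z}/n\mathbb{Z}$. With the same proviso, Theorem \ref{field} holds for every prime power order greater than $2^9$.

Bagchi expects his characterization of $PG(2,\mathbb{F}_p)$ to hold for all primes, and we have not settled this. The logarithmic bound comes from the weights $2^i$, which let us read off from $w(x)$ exactly which of the $k$ lines pass through $x$. Any $k$ positive integers with distinct subset sums add up to at least $2^k-1$, so no other weights of this kind do better. Lemma \ref{sum}, however, applies to arbitrary positive integer weights with sum less than $p$. Smaller weights adapted to the single configuration ${\cal N}$ might therefore lower the bound $2^9$. Conjecture \ref{conj} itself remains open.

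\end{document}
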